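\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{hypo}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Generalized Sobolev inequalities in convex sets\\ without flows or transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give an elementary proof of the generalized Sobolev inequality on a convex set, for every entropy satisfying McCann's condition and every uniformly convex potential. It needs no evolution equation, no transport map and no integration by parts. Its only geometric ingredient is the Brunn-Minkowski inequality on the real line.
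\end{abstract}

\section{Introduction}

\subsection{Brief overview of the ideas}

A generalized Sobolev inequality bounds the excess of an entropy
\[
\mathcal F(u)=\int H(u)+uV
\]
over its minimum at fixed mass by the entropy production \(\int u\norm{\nabla(H'(u)+V)}^2\). Here \(H\) is convex and \(V\) is uniformly convex. Boltzmann's entropy gives the logarithmic Sobolev inequality, and powers give the sharp Gagliardo-Nirenberg-Sobolev inequalities of del Pino and Dolbeault~\cite{dpd02}. Zugmeyer~\cite{zug20} established the inequality on any closed convex set, for functions that need not vanish on the boundary, and drew sharp trace inequalities from it. Our purpose is to give a simpler proof of that theorem.

Two methods are available for general \(H\). The first, after Bakry and \'Emery~\cite{be85}, differentiates \(\mathcal F\) twice along its gradient flow; see~\cite{otto01,cjmtu01,zug20}, and~\cite{acm26} for recent developments. One then has to solve or regularize a degenerate parabolic equation, and to show convergence to equilibrium. The second, due to Cordero-Erausquin, Gangbo and Houdr\'e~\cite{cgh04} and extended by Agueh, Ghoussoub and Kang~\cite{agk04}, exploits McCann's displacement convexity~\cite{mcc97}. It is the shortest we know of, but it rests on Brenier's theorem, on Alexandrov's theorem, on the almost everywhere validity of the Monge-Amp\`ere equation, and on an integration by parts against a nonsmooth map, in which the boundary has to be accounted for. Knothe's map may be substituted for Brenier's, but it too must be constructed, differentiated and integrated by parts. A discrete scheme combining the two methods was recently given for Boltzmann's entropy in~\cite{cc26}.

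For particular entropies there is a third method, which consists in differentiating an inequality of Brunn-Minkowski type. Building on an argument of Maurey~\cite{mau91}, Bobkov and Ledoux obtained in this way the logarithmic Sobolev inequality~\cite{bl00}, and later the sharp Sobolev inequality~\cite{bl08}, for which they used a refinement valid when maximal hyperplane sections agree. Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin~\cite{bcfgg} reached Gagliardo-Nirenberg and trace inequalities from an improved Borell-Brascamp-Lieb inequality, which they proved by transport. These works are the closest to ours. They deal with logarithms and powers, where homogeneity provides the required normalization. Two observations allow us to do without it.
\begin{itemize}
\item McCann's condition says that the Legendre transform \(H^*\) is \(-1/(d-1)\)-concave. This is precisely the limiting exponent in the linear Borell-Brascamp-Lieb inequality of Dancs and Uhrin~\cite{du80}, which applies to two functions with equal maximal sections.
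\item We may give \(H^*(H'(u))\) and \(H^*(c-V)\) equal maximal sections by adjusting the constant \(c\). The value of \(c\) is irrelevant, because it drops out of the final inequality by Young's inequality and the equality of the masses.
\end{itemize}
We have not found this argument for general \(H\) in the literature. The inequality of Dancs and Uhrin takes only a few lines, and we include its proof, so that no result beyond calculus and Lebesgue integration is quoted.

\subsection{Model example: the logarithmic Sobolev inequality on a segment}

The whole argument can be seen in dimension one, with \(H(r)=r\log r-r\) and \(H^*=\exp\); the details will be given in section~\ref{se:compact}. Assume that \(V''\geq C>0\) on a segment, and let \(u=e^p\) and \(v=e^{-V}\) have the same mass. Put \(\xi=p+V=\log(u/v)\), and choose \(c\) so that \(e^{c-V}\) and \(e^p\) have the same \emph{maximum}. By Taylor's formula,
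\[
(1-t)p(x)+t(c-V(y))\leq p_t((1-t)x+ty),\qquad\text{where }\ p_t=p+t\Big(c-\xi+\frac{\xi'^2}{2C}\Big)+O(t^2).
\]
As the maxima agree, a comparison of the lengths of level sets gives \(\int e^{p_t}\geq(1-t)\int e^p+t\int e^{c-V}\). The terms of order \(t\) read
\[
\int u\,\xi\leq\frac1{2C}\int u\,\xi'^2+(1+c-e^c)\int u .
\]
The last term is nonpositive whatever \(c\) may be, and the logarithmic Sobolev inequality follows.

\subsection{Statement of the results}

Throughout, \(d\geq1\), and \(\overline\Omega\subset\R^d\) is a closed convex set with interior \(\Omega\). The function \(H:\R_+\to\R\) is strictly convex, smooth on \(\R_+^*\), and satisfies \(H(0)=0\). We take it continuous at \(0\), which is no restriction (remark~\ref{rm:jump}). For \(r>0\), we write
\[
\psi(r)=H'(r),\qquad U(r)=r\psi(r)-H(r),\qquad U_2(r)=rU'(r)-U(r).
\]
\begin{hypo}\label{hp:U}
  \(U_2+\frac1dU\geq0\). Equivalently, \(r\mapsto r^{1/d-1}U(r)\) is nondecreasing.
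\end{hypo}
This is McCann's condition. The two theorems below are theorems 1.3 and 1.6 of~\cite{zug20}.

\begin{thrm}\label{th:positive}
  Assume hypothesis~\ref{hp:U}, and let \(v\in C^\infty(\overline\Omega)\) be positive, with \(-\nabla^2\psi(v)\geq CI_d\) for some \(C>0\). Then every positive \(u\in C^\infty(\overline\Omega)\) with \(\int_\Omega u=\int_\Omega v\) satisfies
  \[
  \int_\Omega H(u)-H(v)-(u-v)\psi(v)\leq\frac1{2C}\int_\Omega u\norm{\nabla(\psi(u)-\psi(v))}^2 .
  \]
\end{thrm}

To allow \(v\) to vanish, one starts from a potential \(V\in C^\infty(\overline\Omega)\) instead.

\begin{defi}
  The generalized inverse \(\psi^{-1*}:\R\to[0,+\infty]\) is the continuous function equal to \(\psi^{-1}\) on the interval \((\psi(0^+),\psi(+\infty))\), to \(0\) on its left, and to \(+\infty\) on its right.
\end{defi}

\begin{hypo}\label{hp:V}
  On \(\overline\Omega\), we have \(-V<\psi(+\infty)\) and \(\nabla^2V\geq CI_d\), where \(C>0\).
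\end{hypo}

\begin{thrm}\label{th:main}
  Assume hypotheses~\ref{hp:U} and~\ref{hp:V}, and let \(v=\psi^{-1*}(-V)\). Then every positive \(u\in C^\infty(\overline\Omega)\) with \(\int_\Omega u=\int_\Omega v\) satisfies
  \begin{equation}\label{eq:main}
    \int_\Omega H(u)-H(v)+(u-v)V\leq\frac1{2C}\int_\Omega u\norm{\nabla\psi(u)+\nabla V}^2 .
  \end{equation}
\end{thrm}

\begin{rmrk}\label{rm:sign}
  The number \(v(x)\) minimizes \(r\mapsto H(r)+rV(x)\) over \(\R_+\). Both integrands in~\eqref{eq:main} are therefore nonnegative, and both sides make sense in \([0,+\infty]\). We do not assume that \(H(u)\), \(H(v)\), \(uV\) or \(vV\) is integrable. The common mass of \(u\) and \(v\) is always finite (remark~\ref{rm:mass}).
\end{rmrk}

Theorem~\ref{th:positive} is the case \(V=-\psi(v)\) of theorem~\ref{th:main}. We prove the latter on compact sets in section~\ref{se:compact}, and pass to the limit in section~\ref{se:extension}.


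\section{Proof on compact convex sets}\label{se:compact}

\subsection{Some words on power means}

Fix \(t\in(0,1)\). For \(a,b>0\) and an integer \(k\geq1\), let
\[
M_k(a,b)=\big((1-t)a^{-1/k}+tb^{-1/k}\big)^{-k},\qquad M_0(a,b)=\min(a,b),
\]
and set \(M_k(a,b)=0\) if \(ab=0\). These means are nondecreasing in each variable and homogeneous of degree one. For \(k\geq1\) and \(a,b,\alpha,\beta>0\), H\"older's inequality with exponents \(k\) and \(k/(k-1)\in(1,+\infty]\) gives
\[
M_k(\alpha,\beta)^{-1/k}=(1-t)\Big(\frac a\alpha\Big)^{1/k}a^{-1/k}+t\Big(\frac b\beta\Big)^{1/k}b^{-1/k}
\leq\Big((1-t)\frac a\alpha+t\frac b\beta\Big)^{1/k}M_{k-1}(a,b)^{-1/k},
\]
that is,
\begin{equation}\label{eq:holder}
  M_k(\alpha,\beta)\Big((1-t)\frac a\alpha+t\frac b\beta\Big)\geq M_{k-1}(a,b).
\end{equation}

\begin{defi}
  A triple \((f,g,h)\) of nonnegative, bounded, upper semicontinuous and compactly supported functions on \(\R^n\) is \emph{\(k\)-admissible} if
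  \[
  h((1-t)x+ty)\geq M_k(f(x),g(y))\qquad\text{for all }x,y\in\R^n .
  \]
  The \emph{maximal section} of such a function on \(\R^d\) is \(N(f)=\sup_{x_1\in\R}\int_{\R^{d-1}}f(x_1,x')\,dx'\). For \(d=1\), this means \(N(f)=\max f\).
\end{defi}

The next lemma is due to Dancs and Uhrin~\cite{du80}; see~\cite{csy16} for a discussion. The proof is the classical induction behind the Borell-Brascamp-Lieb inequality~\cite{hm53,bor75,bl76}.

\begin{lemm}\label{le:linear}
  If \((f,g,h)\) is \((d-1)\)-admissible on \(\R^d\) and \(N(f)=N(g)\), then
  \[
  \int h\geq(1-t)\int f+t\int g .
  \]
\end{lemm}

\begin{proof}
  Consider first a \(k\)-admissible triple on \(\R\), with \(\alpha=\max f>0\) and \(\beta=\max g>0\). For \(0<s<1\), the sets \(A=\{f\geq s\alpha\}\) and \(B=\{g\geq s\beta\}\) are compact and nonempty. The set \(\{h\geq sM_k(\alpha,\beta)\}\) contains \((1-t)A+t\min B\) and \((1-t)\max A+tB\), which have just one point in common, so its length is at least \((1-t)|A|+t|B|\). Integrating over \(s\in(0,1)\), we get
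  \begin{equation}\label{eq:line}
    \int h\geq M_k(\alpha,\beta)\Big(\frac{1-t}\alpha\int f+\frac t\beta\int g\Big).
  \end{equation}
  If \(k\geq1\), it follows from~\eqref{eq:holder} that \(\int h\geq M_{k-1}(\int f,\int g)\), an inequality which is trivial when \(\int f\) or \(\int g\) vanishes.

  Apply this on lines parallel to the last coordinate axis. It shows that integrating out the last variable turns a \(k\)-admissible triple on \(\R^n\) into a \((k-1)\)-admissible triple on \(\R^{n-1}\), upper semicontinuity being preserved by Fatou's lemma. After \(d-1\) such steps, the triple of the statement has become a \(0\)-admissible triple on \(\R\), with the same integrals, and with \(\alpha=N(f)=N(g)=\beta\). If this number is zero, there is nothing to prove. Otherwise, \eqref{eq:line} with \(k=0\) is the claim.
\end{proof}

\subsection{Study of the Legendre transform}

Since \(H^*\) may take the value \(+\infty\), we fix \(R>0\) and work with
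\begin{equation}\label{eq:P}
  P(s)=\max_{0\leq r\leq R}\big(rs-H(r)\big)\geq0,\qquad s\in\R .
\end{equation}
The maximum is attained only at \(r=\min(R,\psi^{-1*}(s))\). This point is a subgradient of \(P\) at \(s\), and depends continuously on \(s\), so it is the derivative of \(P\). Thus \(P\) is of class \(C^1\), with \(0\leq P'\leq R\), and
\begin{equation}\label{eq:duality}
  P(\psi(r))=U(r),\qquad P'(\psi(r))=r\qquad\text{for }0<r\leq R .
\end{equation}

\begin{lemm}\label{le:P}
  Under hypothesis~\ref{hp:U}, \(P((1-t)a+tb)\geq M_{d-1}(P(a),P(b))\) for all \(a,b\in\R\).
\end{lemm}

\begin{proof}
  For \(d=1\), this holds because \(P\) is nondecreasing. For \(d\geq2\), we must show that \(P^{-1/(d-1)}\) is convex on the interval \(\{P>0\}=(\psi(0^+),+\infty)\), or equivalently that \(P'P^{-d/(d-1)}\) is nonincreasing there. At \(s=\psi(r)\) with \(0<r\leq R\), this function equals
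  \[
  \big(r^{1/d-1}U(r)\big)^{-d/(d-1)},
  \]
  which is nonincreasing by hypothesis~\ref{hp:U}. For \(s\geq\psi(R)\), it equals \(RP(s)^{-d/(d-1)}\), which is decreasing.
\end{proof}

\subsection{Proof of the entropy inequality}

\begin{prop}\label{pr:compact}
  Assume hypotheses~\ref{hp:U} and~\ref{hp:V}. Let \(u\) be smooth and positive on \(\Omega\), and let \(K\subset\Omega\) be compact, convex and nonempty. For every bounded measurable \(w:K\to\R_+\) with \(\int_Kw=\int_Ku\),
  \begin{equation}\label{eq:compact}
    \int_KH(u)-H(w)+(u-w)V\leq\frac1{2C}\int_Ku\norm{\nabla\psi(u)+\nabla V}^2 .
  \end{equation}
\end{prop}

\begin{proof}
  Define \(P\) by~\eqref{eq:P}, with \(R\) an upper bound for \(u\) and \(w\) on \(K\). Put
  \[
  p=\psi(u),\qquad\xi=p+V,\qquad f=P(p)\one_K,\qquad g_c=P(c-V)\one_K .
  \]
  We have \(g_c\leq f\) for \(c=\min_K\xi\), and \(g_c\geq f\) for \(c=\max_K\xi\). Moreover, \(c\mapsto N(g_c)\) is continuous, since \(|g_c-g_{c'}|\leq R|c-c'|\one_K\). We may therefore fix \(c\) such that \(N(g_c)=N(f)\).

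  Let \(x,y\in K\), \(t\in(0,1)\) and \(z=(1-t)x+ty\in K\). Then \((1-t)(x-z)=-t(y-z)\) and \(\norm{x-z}\leq t\operatorname{diam}K\), so Taylor's formula at \(z\) gives
  \begin{align*}
    (1-t)p(x)&\leq(1-t)p(z)-t\nabla p(z)\cdot(y-z)+Lt^2,\\
    -V(y)&\leq-V(z)-\nabla V(z)\cdot(y-z)-\tfrac C2\norm{y-z}^2,
  \end{align*}
  where \(L\) depends only on \(p\) and \(K\). Since \(-\nabla\xi\cdot e-\frac C2\norm e^2\leq\frac1{2C}\norm{\nabla\xi}^2\) for every vector \(e\), we obtain
  \[
  (1-t)p(x)+t(c-V(y))\leq p(z)+tq(z)+Lt^2,\qquad\text{where }\ q=c-\xi+\frac1{2C}\norm{\nabla\xi}^2 .
  \]
  Apply the nondecreasing function \(P\) to both sides. By lemma~\ref{le:P}, the triple formed by \(f\), \(g_c\) and \(h=P(p+tq+Lt^2)\one_K\) is \((d-1)\)-admissible, the condition being trivial if \(x\) or \(y\) lies outside \(K\). Lemma~\ref{le:linear} then yields
  \[
  \int_K\frac{P(p+tq+Lt^2)-P(p)}t\geq\int_KP(c-V)-P(p).
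  \]
  Now let \(t\to0\). The integrand on the left is uniformly bounded, and \(P'(p)=u\), \(P(p)=U(u)\) by~\eqref{eq:duality}, so that \(\int_Kuq\geq\int_KP(c-V)-U(u)\). As \(u\xi-U(u)=H(u)+uV\), this is the first inequality in
  \begin{align*}
    \frac1{2C}\int_Ku\norm{\nabla\xi}^2&\geq\int_KH(u)+u(V-c)+P(c-V)\\
    &\geq\int_KH(u)+u(V-c)+w(c-V)-H(w),
  \end{align*}
  and the second one comes from~\eqref{eq:P}. The terms in \(c\) cancel because \(\int_Kw=\int_Ku\), which leaves~\eqref{eq:compact}.
\end{proof}

\begin{rmrk}
  The convexity of \(K\) served only to ensure that \(z\in K\). This is why neither a boundary term nor any regularity of the boundary appears. Likewise, \(w\) is never differentiated and is free to vanish.
\end{rmrk}


\section{Extension to general convex sets}\label{se:extension}

It remains to exhaust \(\Omega\) by compact sets. The masses of \(u\) and \(v\) on these sets differ slightly, and we make up the difference on a fixed ball.

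\begin{proof}[Proof of theorem~\ref{th:main}]
  We may assume that \(\Omega\) is nonempty. The compact convex sets
  \[
  K_n=\{x\in\Omega:\ \norm x\leq n,\ \operatorname{dist}(x,\R^d\setminus\Omega)\geq1/n\}
  \]
  increase to \(\Omega\). Since \(v\) is continuous and \(\int_\Omega v=\int_\Omega u>0\), there is a closed ball \(B\subset\Omega\) on which \(\min v>0\). Let
  \[
  \eps_n=\frac1{|B|}\int_{K_n}(u-v),\qquad w_n=v+\eps_n\one_B .
  \]
  The masses of \(u\) and \(v\) being equal and finite, \(\eps_n\to0\). For large \(n\), we thus have \(B\subset K_n\), \(w_n\geq0\) and \(\int_{K_n}w_n=\int_{K_n}u\), and proposition~\ref{pr:compact} gives
  \[
  \int_{K_n}H(u)-H(v)+(u-v)V\leq\frac1{2C}\int_\Omega u\norm{\nabla\psi(u)+\nabla V}^2+\int_BH(v+\eps_n)-H(v)+\eps_nV .
  \]
  The last integrand tends to zero uniformly on \(B\). The first one is nonnegative by remark~\ref{rm:sign}, so~\eqref{eq:main} follows by monotone convergence.
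\end{proof}

We close by justifying the two conventions made in the introduction. Both follow from the bound
\begin{equation}\label{eq:Ubound}
  U(r)\leq U(1)\,r^{1-1/d},\qquad0<r\leq1,
\end{equation}
which is contained in hypothesis~\ref{hp:U}.

\begin{rmrk}[Finiteness of the mass]\label{rm:mass}
  Integrating \((H(r)/r)'=U(r)/r^2\) and using~\eqref{eq:Ubound}, we find \(\psi(r)\geq H(r)/r\geq-Ar^{-1/d}\) on \((0,1]\), with \(A=|H(1)|+d\,U(1)\). Since \(V\) grows at least quadratically, for large \(\norm x\) we have \(V>0\) and \(v<1\), and then either \(v=0\) or \(V=-\psi(v)\leq Av^{-1/d}\). Hence the continuous function \(v\) is \(O(\norm x^{-2d})\) on \(\overline\Omega\), and is integrable.
\end{rmrk}

\begin{rmrk}[Continuity at the origin]\label{rm:jump}
  Convexity alone allows \(H(0^+)=-\kappa<0\). In that case \(U\geq\kappa\), which contradicts~\eqref{eq:Ubound} unless \(d=1\). For \(d=1\), hypothesis~\ref{hp:U} always holds, and we apply the theorem to the continuous function \(H+\kappa\one_{\R_+^*}\). This replacement leaves \(\psi\) and \(v\) unchanged and, since \(u>0\), can only increase the left-hand side of~\eqref{eq:main}.
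\end{rmrk}


\end{document}
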